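\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\br}{\bar\rho}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\mathbf e}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Global solutions with Ekman layers]{Global strong solutions with Ekman layers for fast rotating, stratified compressible fluids}
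\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the barotropic Navier-Stokes equations with Coriolis and gravity forces between two no-slip walls. The Rossby, Mach and Froude numbers and the vertical viscosity all equal a small parameter $\ep$. We prove that compactly supported smooth data of arbitrary size generate a unique global strong solution when $\ep$ is small enough. The data may be ill-prepared, and any localized geostrophic flow may be added to them. The solution converges to the quasi-geostrophic flow with Ekman damping at the rate $\ep^{1/2-}$, uniformly in time, and the exponent $1/2$ is optimal. This proves, globally in time and without preparation of the data, a conjecture of Bocchi, Fanelli and Prange. The proof uses the horizontal dispersion of the waves to compensate for the weak vertical dissipation.
\end{abstract}

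\maketitle

\section{Introduction}

This paper deals with a viscous gas which rotates rapidly between two horizontal walls, under gravity. Its density $\rho$ and velocity $u$ solve
\begin{equation}\label{nse}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_tu+u\cdot\nabla u)+\frac\rho\ep\,e_3\times u+\frac{\nabla P(\rho)+\rho e_3}{\ep^2}=\mu\Delta_hu+\ep\p_3^2u+\lambda\nabla\dv u,\\
&u=0\quad\text{at }x_3=0,1,
\end{aligned}\right.
\end{equation}
in $\Omega=\R^2\times(0,1)$. The coefficients $\mu,\lambda>0$ are fixed and $\ep>0$ is small.

Bocchi, Fanelli and Prange \cite{BFP} identified the limit of \eqref{nse} as a damped quasi-geostrophic equation. Their convergence theorem concerns well-prepared data, and weak solutions whose existence is assumed. Their existence theorem is local in time, on $\R^3$, for fixed $\ep$. They conjectured that \eqref{nse} has strong solutions for large times when the data are large but close to a quasi-geostrophic flow.

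We prove that these solutions exist for all times, and that the data need not be close to a quasi-geostrophic flow. This is Theorem \ref{main} on page \pageref{main}.

\subsection{The model}

\step{Stratification.} We assume that $P\in C^\infty((0,\infty))$ and $P'>0$. We fix a static state, that is, a positive $\br\in C^\infty([0,1])$ with $P(\br)'=-\br$. We set
\[
c=P'(\br),\qquad m=\br/c=-\br'.
\]
These coefficients depend on $x_3$ at order one.

\step{Layers and waves.} Vertical friction balances the Coriolis force in Ekman layers of thickness $\ep$. The velocity varies by $O(1)$ across them. Ill-prepared data also emit acoustic and inertial waves, of frequency $O(1/\ep)$, which carry layers of their own. These become thicker near the inertial frequency $1/\ep$.

\subsection{Mathematical challenges related to walls and anisotropy}

\step{Weak solutions.} For incompressible fluids, Ekman layers were justified in \cite{GM} for well-prepared data and in \cite{Mas,CDGG2} for general data; see also \cite{MR}. For compressible fluids we refer to \cite{BDGV,BFP} for no-slip walls and well-prepared data, and to \cite{FGN,FLN} for slip walls. These energy estimates give neither regularity nor uniqueness. Weak and generalized solutions with anisotropic viscosity are constructed in \cite{BJ,KNT}.

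\step{Strong solutions.} Fast rotation prevents blow-up for incompressible fluids without walls \cite{BMN,CDGG1}. Fujii and Watanabe \cite{FW1,FW2} extended this to compressible fluids in $\R^3$, with fixed isotropic viscosity and constant reference density; see also \cite{LLLY}. For compressible fluids with vanishing vertical viscosity, global bounds are known with Navier slip walls and no singular force \cite{GPWY}. The closest result with no-slip walls is that of Masmoudi, Sun, Wang and Zhang \cite{MSWZ}. It treats ill-prepared data at low Mach number without rotation or gravity, on a time interval independent of the parameters.

\step{The obstacles.} Vertical derivatives do not commute with the singular terms of \eqref{nse}, and they are large in the layers. With horizontal derivatives only, the term $u_3\p_3u_h$ costs a factor $\ep^{-1/2}$. A direct perturbation argument thus needs errors much smaller than $\ep^{1/2}$. But the interactions between waves, which we bound by $\ep^{1/2-}$, do not meet this threshold. Moreover, the dispersion relation is not explicit, and the viscous terms couple the vertical modes.

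\subsection{Novelty of our results}

As far as we know, Theorem \ref{main} is the first global well-posedness result for large data for a compressible fluid with Ekman layers. As in \cite{CDGG1}, we split the solution into a two-dimensional flow, linear waves and a small remainder. The first of these is a variant of the ansatz of \cite{BFP}. Three points are new.

\step{Dissipation of the density.} Friction in the Ekman layer controls the horizontal pressure gradient down to zero frequency, uniformly in $\ep$ (Lemma \ref{diss}). The other dissipation estimates use cross terms in the manner of Matsumura and Nishida \cite{MN}.

\step{Dispersion of the vertical velocity.} The slow motion is horizontal. Hence the vertical velocity of the \emph{remainder} disperses and gains a power of $\ep$ (Lemma \ref{vert}). This lowers the stability threshold below $\ep^{1/2}$. No conormal derivative of the remainder is needed.

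\step{Dispersion of the viscous waves.} We estimate the exact linear solution with no-slip walls, without expanding its layers (Proposition \ref{fast}). At fixed time frequency, the pressure solves a family of two-dimensional Helmholtz equations. This replaces the study of the dispersion relation. We return to physical space with the trace inequality of Agmon and H\"ormander \cite{AH} and rotation invariance, as in \cite{KSS}.

\subsection{Outline of the paper}

Section \ref{s2} contains the main theorem and the local theory. Section \ref{s3} is about the linearized system. In Section \ref{s4} we build an approximate solution and prove its stability for all times.

\subsection{Main notations and definitions}

We write $x=(x_h,x_3)$, $v^\perp=(-v_2,v_1)$, $\curl_hv=\nabla_h^\perp\cdot v_h$ and $\langle f\rangle=\int_0^1f\,dx_3$. We set
\[
\cL=-\mu\Delta_h-\ep\p_3^2-\lambda\nabla\dv,\qquad \lambda'=\lambda+\ep,\qquad d=x_3(1-x_3).
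\]
Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. We put $\chi_\ep=\chi(x_3/\ep)+\chi((1-x_3)/\ep)$.

Constants in $\ls$ do not depend on $\ep$, on frequencies or on time intervals. When a large parameter $K$ has been specified, $A\la B$ means $A\ls K^{C}B$ with an absolute exponent $C$.

The spaces $H^s$, $W^{j,p}$ and $W^j:=W^{j,\infty}$ are taken on $\R^2$, and $H^j_v=H^j(0,1)$. For a space $Y$ on $\R^2$ we write $L^bY=L^b_{x_3}(Y)$ and $L^aL^bY=L^a_t(L^b_{x_3}(Y))$. Multi-indices $\alpha$ are horizontal. Let
\[
\|f\|_{\cM^s}=\|f\|_{L^4}+\|\nabla_hf\|_{H^{s-1}}.
\]
Then $\cM^{3/2}\subset L^\infty\cap W^{1,4}$ and $H^{3/2}\subset\cM^{3/2}\cap W^{1,3}$. Sobolev's inequalities give, for $|\alpha|\le2$,
\begin{equation}\label{prod}
\begin{gathered}
\|fg\|_{H^1}\ls\|f\|_{\cM^{3/2}}\|g\|_{H^1},\qquad \|fg\|_{H^2}\ls\min(\|f\|_{\cM^2},\|f\|_{W^{2,3}})\|g\|_{H^2},\\
\|f^2\|_{H^2}\ls\|f\|_{\cM^{3/2}}\|f\|_{\cM^2},\qquad \|f\|_{\cM^2}^2\ls\|f\|_{H^2}\|\nabla_hf\|_{H^1},\\
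\|[\p^\alpha,f]g\|_{L^2}\ls\|\nabla_hf\|_{W^{1,3}}\|g\|_{H^1}.
\end{gathered}
\end{equation}
Integration in $x_3$ gives, for $s\ge s'$,
\begin{equation}\label{trace}
\|f\|_{L^\infty H^{(s+s')/2}}^2\ls\|f\|_{L^2H^s}\|(f,\p_3f)\|_{L^2H^{s'}}.
\end{equation}
If $f$ vanishes on the walls, the Cauchy-Schwarz inequality gives
\begin{equation}\label{hardy}
\|f(x_3)\|_Y\ls d^{1/2}\|\p_3f\|_{L^2Y},\qquad \|f\|_{L^\infty Y}\ls\ep\|\p_3f\|_{L^2Y}+|\log\ep|^{1/2}\|d^{1/2}\p_3f\|_{L^2Y}.
\end{equation}

\section{A global well-posedness result for large ill-prepared data}\label{s2}

A function $Q(x_h)$ defines the geostrophic state $\e Q=(Q,\nabla_h^\perp Q,0)$. The limit equation found in \cite{BFP} is
\begin{equation}\label{qg}
\p_t\big(\langle m\rangle-\langle\br\rangle\Delta_h\big)Q-\langle\br\rangle\nabla_h^\perp Q\cdot\nabla_h\Delta_hQ+\mu\Delta_h^2Q-k\Delta_hQ=0,
\end{equation}
where $k=(\sqrt{\br(0)}+\sqrt{\br(1)})/\sqrt2$. For $Q(0)\in\mathcal S(\R^2)$ it has a unique global solution, and for all $j$
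\begin{equation}\label{qgb}
Q\in L^\infty(\R_+;H^j),\qquad\nabla_hQ\in L^2(\R_+;H^j);
\end{equation}
see \cite[Section 3.1]{BFP}. The geostrophic part of $U^\sharp=(q^\sharp,u^\sharp)$ is $\e Q^\sharp$, with
\begin{equation}\label{proj}
Q^\sharp=\big(\langle m\rangle-\langle\br\rangle\Delta_h\big)^{-1}\big\langle mq^\sharp-\br\curl_hu^\sharp\big\rangle.
\end{equation}

\begin{theorem}\label{main}
Let $U^\sharp\in\mathcal S(\R^3;\R^4)$ be supported in $\overline\Omega$. Let $Q^\flat\in\mathcal S(\R^2)$, $M_0\ge0$ and $\delta\in(0,1/2)$. There exist $\ep_0,C>0$ such that the following holds for $0<\ep<\ep_0$. Let $u_{in}$ vanish on the walls, and assume that
\begin{equation}\label{data}
\Big(\frac{\rho_{in}-\br}{\ep m},u_{in}\Big)=U^\sharp+\e Q^\flat+Z,\qquad \sum_{j=0}^2\ep^j\|\p_3^jZ\|_{L^2H^{2-j}}\le M_0\sqrt\ep.
\end{equation}
\begin{enumerate}
\item System \eqref{nse} with data $(\rho_{in},u_{in})$ has a unique global solution with $\rho>0$ and
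\begin{equation}\label{class}
(\rho-\br,u)\in C(\R_+;H^2(\Omega)),\qquad u\in L^2_{\rm loc}(\R_+;H^3(\Omega)).
\end{equation}
Moreover $|\rho-\br|\le C\ep^{1-\delta}$ on $\R_+\times\Omega$.
\item Let $Q$ solve \eqref{qg} with $Q(0)=Q^\flat+Q^\sharp$. There is a solution $U^f$ of the system linearized at $(\br,0)$, equal to zero if $U^\sharp=0$, such that on the time interval $\R_+$
\[
\Big\|\Big(\frac{\rho-\br}{\ep m},u\Big)-\e Q-U^f\Big\|_{L^\infty L^2H^2}+\|U^f\|_{L^2L^2W^2}\le C\ep^{1/2-\delta}.
\]
\end{enumerate}
In particular,
\begin{equation}\label{rate}
\sup_{t\ge0}\Big\|\Big(\frac{\rho-\br}{\ep m},u\Big)-\e Q\Big\|_{L^2((t,t+1);L^2L^\infty)}\le C\ep^{1/2-\delta}.
\end{equation}
\end{theorem}

\begin{remark}
The choice $Q^\flat=0$, $Z=0$ covers every $U^\sharp\in C_c^\infty(\Omega)$, whatever its size. The choice $U^\sharp=0$ gives the well-prepared case. There, $Z$ may contain any smooth layer of thickness $\ep$ that restores the no-slip condition, for instance $-\chi_\ep\nabla_h^\perp Q^\flat$. We do not treat order-one ageostrophic data that fail to vanish to infinite order at the walls.
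\end{remark}

\begin{remark}
If $Q(0)\ne0$, the exponent in \eqref{rate} cannot exceed $1/2$. Indeed, the energy identity gives $\sqrt\ep\|\p_3u\|_{L^2L^2L^2}\ls1$. On $(0,1)\times B\times(0,\ell\ep)$, with $B$ a large disc, the $L^2$ norm of $u$ is therefore $O(\ell\sqrt\ep)$. That of $\nabla_h^\perp Q$ is comparable to $\sqrt{\ell\ep}$. It suffices to take $\ell$ small.
\end{remark}

\subsection{Reformulation of the system}

We write $\rho=\br\,e^{\ep q/c}$ and $U=(q,u)$. Let $H''(\rho)=P'(\rho)/\rho$, and define $\Phi$ by
\[
H'(\rho)-H'(\br)=\ep q+\ep^2\Phi(q).
\]
Then $\Phi(q)=q^2\varphi(x_3,\ep q)$ with $\varphi$ smooth. System \eqref{nse} becomes
\begin{equation}\label{N}
\cN(U):=\p_tU+u\cdot\nabla U+\frac1\ep\cA U+\Big(-\frac{c'}cqu_3,\ \frac1\rho\cL u+\nabla\Phi(q)\Big)=0,
\end{equation}
where
\[
\cA U=\big(m^{-1}\dv(\br u),\ e_3\times u+\nabla q\big),\qquad m^{-1}\dv(\br u)=c\dv u-u_3.
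\]
The linearized system is $\p_tU+LU=0$, with
\[
LU=\ep^{-1}\cA U+(0,\br^{-1}\cL u)
\]
and no-slip conditions. For the energy norm $(\int m|q|^2+\br|u|^2)^{1/2}$, the operator $\cA$ is skew-symmetric and $-L$ generates a contraction semigroup. This semigroup commutes with horizontal translations and rotations. Formula \eqref{proj} gives the orthogonal projection onto $\ker\cA=\{\e Q\}$.

\subsection{Local solutions}

\begin{proposition}\label{local}
Fix $\ep$. For $U(0)\in H^2(\Omega)$ with $u(0)=0$ on the walls, \eqref{N} has a unique maximal solution with the regularity \eqref{class} on an interval $[0,T^*)$. If $T^*<\infty$, then one of the norms of $q$ in $L^\infty_tH^2(\Omega)$ and of $u$ in $L^\infty_tH^1(\Omega)\cap L^2_tH^2(\Omega)$ is infinite on $[0,T^*)$.
\end{proposition}

\begin{proof}
The classical construction of Valli \cite{Val} applies. It solves in turn a transport equation, for which
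\[
\tfrac d{dt}\|q\|_{H^2(\Omega)}\ls_\ep\|u\|_{H^3(\Omega)}(1+\|q\|_{H^2(\Omega)}),
\]
and a parabolic system $\rho\p_tu+\cL u=f$. The iterates are bounded in the class \eqref{class}, and converge in $L^2$, on a time depending only on the $H^2(\Omega)$ norm of the data. Uniqueness follows from the same $L^2$ estimate. The argument uses Sobolev's inequalities, the coercivity of $\cL$ on $H^1_0$, and $H^2$ and $H^3$ elliptic regularity for $\cL$. All of these hold in the strip.

Suppose that the three norms are finite. Elliptic regularity gives $\|u\|_{H^2(\Omega)}\ls_\ep1+\|\p_tu\|_{L^2}$, and the mass equation gives $\|\p_t\rho\|_{L^2\cap L^3}\ls_\ep\|u\|_{H^2(\Omega)}$. Differentiating the momentum equation in time and testing with $\p_tu$, we find
\[
\tfrac d{dt}\|\sqrt\rho\,\p_tu\|_{L^2}^2\ls_\ep(1+\|u\|_{H^2(\Omega)}^2)(1+\|\p_tu\|_{L^2}^2).
\]
Thus $U$ stays bounded in $H^2(\Omega)$, and the solution continues.
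\end{proof}

\section{Dissipation and dispersion for the linearized system}\label{s3}

We take the Fourier transform in $x_h$ and, unless otherwise stated, fix $\xi\ne0$. We write $r=|\xi|$, $r_+=1+r$, $\nabla=(i\xi,\p_3)$ and $\theta=\dv u$. The norm and scalar product of $L^2(0,1)$ are $\|\cdot\|$ and $(\cdot|\cdot)$. Let
\[
D^2=D(u)^2=(\cL u|u)=\mu r^2\|u\|^2+\ep\|\p_3u\|^2+\lambda\|\theta\|^2.
\]
Notice that $\|u_3\|_{H^1_v}\ls D$, and that
\begin{equation}\label{comp}
(\cL u)_h=\mu r^2u_h-\ep\p_3^2u_h-i\lambda\xi\theta,\qquad(\cL u)_3=\mu r^2u_3-\lambda'\p_3\theta+i\ep\xi\cdot\p_3u_h.
\end{equation}

\subsection{Dissipation estimates}

\begin{lemma}\label{diss}
Let $\p_tU+LU=F=(f_0,f)$ on $I=[t_0,t_1]$, with $u=0$ on the walls. Set $\mathcal K=\|U(t_0)\|^2+\|U(t_1)\|^2+\int_ID^2$. Then, with a bounded $c_1>0$ independent of $\xi$,
\begin{align}
\ep^2\|\p_3q(t_1)\|^2+\int_I\|\p_3q\|^2&\le C\Big(\ep^2\|\p_3q(t_0)\|^2+r_+^2\mathcal K+\ep^2\int_I\|F\|^2\Big)\notag\\
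&\qquad+c_1\ep^2\operatorname{Re}\int_I(\p_3f_0|\p_3q),\label{da}\\
\int_Ir^2\|q\|^2&\ls r_+^2\Big(\mathcal K+\int_I\|\p_3q\|^2\Big)+\ep\int_I\|F\|^2,\label{db}\\
\ep^2D(t_1)^2+\int_I\big(\ep^2\|\cL u\|^2+\mathbf 1_{r\ge1}r^2\|q\|^2\big)&\ls\ep^2D(t_0)^2+r_+^2\mathcal K\notag\\
&\quad+\int_I\big(\|\p_3q\|^2+\ep\mathbf 1_{r<1}r^2\|q\|^2+\ep^2\|F\|^2\big).\label{dc}
\end{align}
\end{lemma}

\begin{proof}
The equations are
\begin{equation}\label{lin}
\ep\p_tq+c\theta-u_3=\ep f_0,\qquad\ep\p_tu+e_3\times u+\nabla q+\ep\br^{-1}\cL u=\ep f.
\end{equation}
In particular $\|\ep\p_tq\|\ls D+\ep\|f_0\|$.

\step{Step 1: the vertical gradient.} We eliminate $\p_3\theta$ between the mass equation and the vertical momentum equation. This gives
\begin{equation}\label{ode}
\lambda'\ep^2\p_t\p_3q+\br c\,(\p_3q+\ep\p_tu_3)=\lambda'\ep^2\p_3f_0+\ep\br cf_3+\ep\mathcal O,
\end{equation}
where $\mathcal O=\lambda'(\p_3u_3-c'\theta)-c(\mu r^2u_3+i\ep\xi\cdot\p_3u_h)$ satisfies $\|\mathcal O\|\ls r_+D$. We test with $\p_3q$ and write
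\[
\ep(\br c\,\p_tu_3|\p_3q)=\ep\tfrac d{dt}(\br cu_3|\p_3q)+(\p_3(\br cu_3)|\ep\p_tq).
\]
The last term is $O(D^2+\ep^2\|f_0\|^2)$. Young's inequality yields \eqref{da}.

\step{Step 2: the Ekman layer.} Take $\zeta\in C_c^\infty(0,1)$ with integral one, and let $[g]=\ep^{-1}\int\zeta(x_3/\ep)g\,dx_3$. The no-slip condition gives $|[u_h]|\ls\sqrt\ep\|\p_3u\|\le D$. One integration by parts in \eqref{comp} gives $|[\ep\br^{-1}(\cL u)_h]|\ls r_+D$.

Let $\psi=\langle mq\rangle/\langle m\rangle$. Then $\|q-\psi\|_{L^\infty}\ls\|\p_3q\|$ and $|\ep\p_t\psi|\ls D+\ep\|f_0\|$. Averaging the horizontal momentum equation, we get
\[
\big|\ep\p_t[u_h]+i\xi\psi\big|\ls r_+(D+\|\p_3q\|)+\sqrt\ep\|f\|.
\]
We multiply by the conjugate of $i\xi\psi$ and integrate by parts in time. The endpoint terms are $O(\sqrt\ep\,r\|U\|^2)$, and the other new term is $O(rD(D+\ep\|f_0\|))$. This proves \eqref{db}.

\step{Step 3: parabolic regularity.} For smooth $a(x_3)$ and any $\delta_1>0$, we claim that
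\begin{equation}\label{key}
\ep|(a\,i\xi q|(\cL u)_h)|\le\delta_1\ep^2\|(\cL u)_h\|^2+C_{\delta_1}\ep\big(r_+^2D^2+\|\nabla q\|^2\big).
\end{equation}
Use \eqref{comp} and integrate $\p_3^2u_h$ by parts. The interior terms are $O(\ep r_+D\|\nabla q\|)$. The boundary term is bounded by
\[
\ep^2\|\p_3u_h\|_{L^\infty}\,r\|q\|_{L^\infty}\ls\ep^{3/4}(r_+D)^{1/2}\big(\ep^2\|\p_3^2u_h\|\big)^{1/2}\|\nabla q\|.
\]
Since $\ep\|\p_3^2u_h\|\ls\|(\cL u)_h\|+rD$, Young's inequality gives \eqref{key}.

Now test the momentum equation with $\ep\cL u$. The Coriolis term contributes $O(\ep D^2)$, because
\[
\operatorname{Re}(e_3\times u|\cL u)=\lambda\operatorname{Re}(\dv(e_3\times u)|\theta).
\]
The horizontal pressure gradient is handled by \eqref{key}, and the vertical one by Young's inequality. For $r\ge1$, we also test the horizontal equation with $i\xi q$. We integrate by parts in time, use $\|u\|\ls D$ for the Coriolis term, and use \eqref{key} for the viscous term. The sum of the two inequalities is \eqref{dc}.
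\end{proof}

Define
\[
\|U\|_*=\|U\|+\ep\|\p_3q\|,\qquad\|U\|_D=D(u)+\|\nabla q\|.
\]
If $F=0$, the energy identity, \eqref{da} and \eqref{db} give
\begin{equation}\label{hom}
\sup_{t\ge0}\|U(t)\|_*+\Big(\int_0^\infty\|U\|_D^2\Big)^{1/2}\ls r_+^2\|U(0)\|_*.
\end{equation}
By density, this holds whenever $\|U(0)\|_*<\infty$. Since $\|U\|_*\ls r_+r^{-1}\|U\|_D$, we deduce $t\|U(t)\|_*^2\ls r_+^{10}r^{-2}\|U(0)\|_*^2$. Iterating, as in \cite{Dat}, we obtain
\begin{equation}\label{decay}
\|U(t)\|_*\ls r_+^2\exp(-c_0r^2r_+^{-10}t)\|U(0)\|_*.
\end{equation}
Here and below, $c_0>0$ denotes a small constant.

\subsection{The equations at fixed time frequency}

We denote by $\tilde f(\tau)$ the Fourier transform in time, and put $\omega=\ep\tau$. Consider the operator
\[
\phi\mapsto-\br^{-1}(\br\phi')'-\omega^2\phi/c
\]
with Neumann conditions. It does not depend on $\xi$. Let $\Lambda_n(\omega)$, $n\ge0$, be its eigenvalues, and let $\phi_n$ be real eigenfunctions, orthonormal in $L^2(\br\,dx_3)$. The min-max principle gives
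\begin{equation}\label{minmax}
\Lambda_n(0)\simeq n^2,\qquad\Lambda_n(\omega)-\Lambda_n(\omega')\simeq\omega'^2-\omega^2\quad\text{for }|\omega'|\ge|\omega|.
\end{equation}
Also $\|\phi_n\|_{H^2_v}\ls(1+n+|\omega|)^2$. The coefficients $q_n=\langle\br q\phi_n\rangle$ satisfy
\[
\sum n^2|q_n|^2\ls\|\p_3q\|^2+\omega^2\|q\|^2,\qquad\|q\|_{H^1_v}^2\ls\sum(1+n+|\omega|)^2|q_n|^2.
\]

\begin{lemma}\label{helm}
Let $(i\omega+\cA)U=G=(G_0,G_h,G_3)$, with $\omega\ne0$ and $u_3=0$ on the walls. Set $a_n=(1-\omega^2)\Lambda_n/\omega^2$. Then $\omega^2(a_n-r^2)q_n=\ell(\phi_n)$, where
\[
\ell(\phi)=(1-\omega^2)\langle i\omega mG_0\phi+\br G_3\phi'\rangle+i\omega\langle\br\,(\omega\xi-i\xi^\perp)\cdot G_h\,\phi\rangle.
\]
\end{lemma}

\begin{proof}
The divergence and the curl of the horizontal equation give
\[
(1-\omega^2)\,i\xi\cdot u_h=i\omega r^2q-(\omega\xi-i\xi^\perp)\cdot G_h.
\]
The vertical equation is $i\omega u_3=G_3-\p_3q$. Test the mass equation with $i\omega(1-\omega^2)m\phi_n$, integrate $\p_3(\br u_3)$ by parts, and substitute.
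\end{proof}

The next lemma controls a layer of any thickness.

\begin{lemma}\label{layer}
Let $a\in\R\setminus\{0\}$ and $b\ge0$. If $w\in H^1_0(0,1)$ solves $(ia\br+b)w-\ep^2w''=g$, then
\[
|a|\big(\|w\|+\|d^{1/2}w'\|\big)\ls\|g\|_{H^1_v}.
\]
\end{lemma}

\begin{proof}
Testing with $w$ gives $|a|\|w\|\ls\|g\|$. The function $y=w'$ has mean zero. It solves the same equation with a source $g_1$ satisfying $\|g_1\|\ls\|g\|_{H^1_v}$, and $\ep^2y'=-g$ on the walls. Test with $y$ and take real and imaginary parts:
\[
|a|\|y\|^2+\ep^2\|y'\|^2\ls\|g\|_{H^1_v}\|y\|^{1/2}\|y'\|^{1/2}.
\]
The left side is at least $\ep|a|^{1/2}\|y\|\|y'\|$. Hence $\ep^2\|y\|\|y'\|\ls\|g\|_{H^1_v}^2/|a|$. Finally, test with the product $d\,y$ and take the imaginary part:
\[
|a|\|d^{1/2}y\|^2\ls\|g_1\|\|d^{1/2}y\|+\ep^2\|y\|\|y'\|.\qedhere
\]
\end{proof}

\subsection{Dispersion of the vertical velocity}

The following statement is in physical space. We denote by $(H^1_v)'$ the dual of $H^1_v$.

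\begin{lemma}\label{vert}
There is an absolute constant $\kappa\in(0,1/4)$ with the following property. Let $V=(p,v)$ be defined on $[0,T]\times\Omega$, with $v=0$ on the walls and $G:=\ep\p_tV+\cA V\in L^2$. Set
\[
N=\|V\|_{L^\infty L^2L^2}+\|(\nabla_hV,\p_3p)\|_{L^2L^2L^2}+\|\nabla v_3\|_{L^2L^2H^2}+\ep^{-1/2}\|G\|_{L^2_{t,x_h}(H^1_v)'}.
\]
Then $\|v_3\|_{L^2L^\infty W^{2,3}}\ls\ep^\kappa N$.
\end{lemma}

\begin{proof}
\step{Step 1: reduction.} By Bernstein's inequality and \eqref{trace}, the horizontal frequencies $r\simeq2^j$ contribute $O(2^{-|j|/6}N)$. So, up to an error $O(K^{-1/6}N)$, we may assume that $K^{-1}\le r\le K$. Then $\|V\|_{L^2L^2L^2}\la N$.

It is enough to prove, for some absolute $\kappa_0>0$, that
\begin{equation}\label{weak}
\|v_3\|_{L^2_tL^6_{x_h}H^{-1}_v}\la\ep^{\kappa_0}N.
\end{equation}
Indeed, $\|g\|_{L^\infty}\ls\|g\|_{H^{-1}_v}^{1/4}\|g'\|^{3/4}$ for $g\in H^1_0(0,1)$. Thus \eqref{weak} gives $\|v_3\|_{L^2_tL^{12/5}_{x_h}L^\infty_{x_3}}\la\ep^{\kappa_0/4}N$. We then use Bernstein's inequality and take for $K$ a small power of $1/\ep$.

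Take a smooth partition of unity $(\varphi_j)$ in time, at scale $\sqrt\ep$. The windows containing $0$ or $T$ contribute $\la\ep^{1/4}N$ to \eqref{weak}. For the others, let $V_j=\varphi_jV$ and $G_j=\varphi_jG+\ep\varphi_j'V$, and set
\[
N_j=\|(V_j,\p_3p_j)\|_{L^2}+\ep^{-1/2}\|G_j\|_{L^2_{t,x_h}(H^1_v)'}.
\]
Then $\sum N_j^2\la N^2$. We estimate one window, and drop the index on $V_j$ and $G_j$.

\step{Step 2: nonresonant parts.} Let $M\ge1$. For $|\omega|>M$, the equation $i\omega\tilde v_3=\tilde G_3-\p_3\tilde p$ gives
\[
\|\tilde v_3\|_{H^{-1}_v}\ls M^{-1}(\|\tilde p\|+\|\tilde G\|_{(H^1_v)'}).
\]
For $|\omega|<1/M$, we insert $\dv_h\tilde v_h=\curl_h\tilde G_h-i\omega\curl_h\tilde v_h$ in the mass equation. We get
\[
\|\tilde v_3\|\ls\|\p_3(\br\tilde v_3)\|_{(H^1_v)'}\la M^{-1}\|\tilde V\|+\|\tilde G\|_{(H^1_v)'}.
\]
For $1/M\le|\omega|\le M$, the part of $\tilde p$ on the modes $n>M^3$ has norm $O(M^{-2}\|\tilde p\|_{H^1_v})$. Therefore $v_3$ equals the function $y$ defined by
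\[
\tilde y=-\mathbf 1_{1/M\le|\omega|\le M}\,(i\omega)^{-1}\sum_{n\le M^3}\tilde p_n\phi_n',
\]
up to an error $\la(M^{-1}+M\sqrt\ep)N_j$ in $L^2_{t,x_h}H^{-1}_v$. By Bernstein's inequality, the same bound holds in the norm of \eqref{weak}.

\step{Step 3: resonant part.} The Stein-Tomas inequality \cite[Chapter IX]{St} states that $\|\widehat{g\,d\sigma}\|_{L^6(\R^2)}\ls\|g\|_{L^2(S_1)}$, where $S_r$ is the circle of radius $r$. For $f$ with frequencies in $[K^{-1},K]$ and any $a\in\R$, it yields
\[
\|f\|_{L^6}\la\int\|\hat f\|_{L^2(S_r)}\,dr\la\ep^{1/4}\big\|(1+\ep^{-1/2}|r^2-a|)\hat f\big\|_{L^2}.
\]
We apply this to $\tilde p_n$ with $a=a_n$, and use Lemma \ref{helm}. By the Plancherel and Minkowski inequalities,
\[
\|y\|_{L^6_{x_h}L^2_tH^{-1}_v}\la M^C\ep^{1/4}N_j.
\]
Passing from $L^2_t$ to $L^6_t$ costs $(M/\ep)^{1/3}$. H\"older's inequality on the window then gains $\ep^{1/6}$. So $y$ contributes $\la M^C\ep^{1/12}N_j$. We sum the squares over $j$ and take for $M$ a small power of $1/\ep$. This proves \eqref{weak}.
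\end{proof}

\subsection{Dispersion of the viscous waves}

We say that $U$ satisfies the \emph{energy bounds} if $u=0$ on the walls and, on the time interval $\R_+$, for every $j$,
\begin{equation}\label{E}
\begin{aligned}
&\|(U,\p_3q,\p_3u_3,\ep\p_3u_h,\ep\p_3^2q)\|_{L^\infty L^2H^j}\\
&\qquad+\|(\nabla_hU,\p_3u_3,\p_3q,\p_3^2q,\sqrt\ep\,\p_3u,\sqrt\ep\,\cL u)\|_{L^2L^2H^j}\ls1.
\end{aligned}
\end{equation}

\begin{proposition}\label{fast}
Let $U^\sharp$ be as in Theorem \ref{main}, and let $0<\eta\le1/8$. There is a solution $U^f$ of $\p_tU+LU=0$ which satisfies \eqref{E}, and a splitting $\p_3u^f_h=A+B$, such that
\begin{align}
\sum_{j=0}^1\ep^j\|\p_3^j(U^f(0)-U^\sharp+\e Q^\sharp)\|_{L^2H^{2-j}}&\ls\ep^{1/2-2\eta},\label{F0}\\
\|(U^f,\p_3q^f,\p_3u_3^f,d^{1/2}A)\|_{L^2L^2W^3}&\ls\ep^{1/2-\eta},\label{F1}\\
\|U^f\|_{L^2L^\infty H^3}+\|(d^{1/2}A,B)\|_{L^2L^2H^3}&\ls\ep^{-\eta},\label{F2}\\
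\|U^f\|_{L^1L^\infty W^3}+\|U^f\|_{L^2L^\infty W^3}&\ls\ep^\eta.\label{F3}
\end{align}
\end{proposition}

\begin{proof}
Let $K=\ep^{-\eta'}$, where $\eta'\ll\eta$ will be fixed at the end. We keep only the frequencies
\[
r_0:=\ep^{1/2-2\eta}\le r\le K.
\]
All vertical derivatives of $U^\sharp(\xi,\cdot)$ are bounded, decay rapidly in $r$, and vanish on the walls. In Steps 1 and 2, this decay absorbs every power of $r_+$.

\step{Step 1: definition and energy bounds.} For a smooth $Y=(q,u)$ with $u_3=0$ on the walls, let $Y^\ep=(q,(1-\chi_\ep)u_h,u_3)$. Direct computation gives
\begin{equation}\label{lift}
\|Y^\ep-Y\|_*+\|\ep LY^\ep-\cA Y\|_*\ls\sqrt\ep\,r_+^2\|Y\|_{C^2},\qquad\|Y^\ep\|_D\ls r_+\|Y\|_{C^1}.
\end{equation}
We set $U^f(0)=U^\sharp-(\e Q^\sharp)^\ep$ on the frequencies that we keep. The discarded ones have norm $O(r_0)$, so \eqref{F0} holds.

In the rest of this step we drop the superscript $f$. By \eqref{lift}, estimate \eqref{hom} bounds both $U$ and $\dot U=\ep\p_tU$. The energy identity then gives $D^2\ls\ep^{-1}\|\dot U\|\|U\|\ls\ep^{-1}$. The equation $c\theta=u_3-\dot q$ bounds $\p_3u_3$ in $L^\infty_tL^2$ and $\p_3\theta$ in $L^2_tL^2$. Hence $(\cL u)_3$ is bounded in $L^2_tL^2$.

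Next, we test $\ep\br^{-1}(\cL u)_h=-\dot u_h-u_h^\perp-i\xi q$ with $\ep(\cL u)_h$. The first two terms on the right vanish on the walls, so they contribute $O(\ep(D(\dot u)+D)D)$. With \eqref{key}, we get $\|\cL u\|_{L^2_tL^2}\ls\ep^{-1/2}$.

Finally, \eqref{ode} is a damped ordinary differential equation for $\p_3q$, with time scale $\ep^2$ and source $-\br c\,\dot u_3+\ep\mathcal O$. This source is bounded in $L^\infty_tL^2$ and, by \eqref{comp}, in $L^2_tH^1_v$. Therefore $\p_3q$ and $\ep\p_3^2q$ are bounded in $L^\infty_tL^2$, and $\p_3^2q$ is bounded in $L^2_tL^2$. This proves \eqref{E}.

\step{Step 2: negligible time frequencies.} We extend solutions by zero to $t<0$. By \eqref{decay}, the solution with datum $U_0$ has the transform $\ep(i\omega+\ep L)^{-1}U_0$. Suppose that, for $\omega$ in a set $E$, a smooth $Y(\omega)$ satisfies the no-slip condition and
\[
(i\omega+\ep L)Y(\omega)=U_0+\sum_j\gamma_j(\omega)E_j,
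\]
where the finitely many $E_j$ do not depend on $\omega$. By \eqref{hom} and Plancherel's theorem, the transform of the solution then has $L^2_\tau(E;D)$ norm at most a constant times
\begin{equation}\label{param}
\sqrt\ep\,\|Y\|_{L^2_\omega(E;D)}+r_+^2\sum_j\sup_E|\gamma_j|\,\|E_j\|_*.
\end{equation}
We show that \eqref{param} is $\la\sqrt\ep$ in four cases. Below, $M$ is a large integer depending on $\eta$ and $\eta'$.

(i) $U_0=(\e Q^\sharp)^\ep$ and $|\omega|\ge1/K$. Take $Y=U_0/(i\omega)$, and use \eqref{lift} and $\cA\e Q^\sharp=0$.

(ii) $U_0=U^\sharp$ and $|\omega|\ge K$. Take $Y=\sum_{j<M}(i\omega)^{-j-1}(-\ep L)^jU^\sharp$. The remainder is $O(K^{-M})$.

(iii) $U_0=U^\sharp$ and $|\omega-\omega_*|\le r^2/K$, with $\omega_*=\pm1$. Let $u_\pm=u_1\pm iu_2$ and $\xi_\pm=\xi_1\pm i\xi_2$. The horizontal part of $(i\omega_*+\cA)U=G$ reads
\[
i(\omega_*\pm1)u_\pm+i\xi_\pm q=G_\pm.
\]
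One of these equations determines $q$, and the other one determines one of $u_\pm$. The vertical equation then gives $u_3$, and the mass equation gives the remaining component. Thus the inverse $\mathcal B$ of $i\omega_*+\cA$ is a \emph{differential} operator in $x_3$. It preserves infinite-order vanishing on the walls. Its coefficients are $O(1/r)$ for $q$ and $u_3$, and $O(1/r^2)$ for $u_h$.

Let $\mathcal E=(i\omega+\ep L)-(i\omega_*+\cA)$ and $Y=\mathcal B\sum_{j<M}(-\mathcal E\mathcal B)^jU^\sharp$. Each factor $\mathcal E\mathcal B$ gains $K^{-1}+\ep/r^2\le K^{-1}+\ep^{4\eta}$. The remainder $(-\mathcal E\mathcal B)^MU^\sharp$ is a polynomial in $\omega-\omega_*$ whose terms are $O(\ep)$. Moreover $\|Y\|_D\ls1/r$, since $\sqrt\ep\le r$, and $E$ has length $2r^2/K$.

(iv) $U_0=U^f(0)$ and $|\omega|\le1/K$. If $G$ is smooth and orthogonal to $\ker\cA$, then $\cA U=G$ is solved by
\[
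q=\int_0^{x_3}G_3,\qquad u_h=-(G_h-i\xi q)^\perp,\qquad\br u_3=\int_0^{x_3}(mG_0-\br\curl_hG_h).
\]
The orthogonality says that $u_3(1)=0$. We may also project $U$ off the kernel. Starting from $Y_0=U^\sharp-\e Q^\sharp$, we thus get bounded smooth $Y_j$ with $\cA Y_{j+1}=Y_j$. Take $Y=\sum_{j<M}(-i\omega)^jY_{j+1}^\ep$. By \eqref{lift}, the remainders are $O(\sqrt\ep+K^{-M})$.

From now on, $(q,u)=\tilde U$ is the transform of the solution with datum $U^\sharp$, and $D=D(u)$. Let $\sigma=\min_\pm|\omega\pm1|$ and
\[
\mathcal R=\{K^{-1}<|\omega|<K,\ \sigma>r^2/K\}.
\]
We define $U^{(1)}$ by $\tilde U^{(1)}=\mathbf 1_{\mathcal R}\tilde U$, and $U^{(2)}=U^f-U^{(1)}$. The four cases and the energy identity give, for each $\xi$,
\begin{equation}\label{U2}
\|U^{(2)}\|_{L^2_t(D)}\la\sqrt\ep,\qquad\|D\|_{L^2_\tau}\ls1.
\end{equation}
We set $A=\p_3u_h^{(1)}$ and $B=\p_3u_h^{(2)}$.

\step{Step 3: pointwise bounds in $\mathcal R$.} We have $(i\omega+\cA)\tilde U=G$, with $G=\ep U^\sharp-(0,\ep\br^{-1}\cL u)$. The mass equation $c\theta=u_3-i\omega q+\ep q^\sharp$ gives
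\[
\|q\|\la D+\ep,\qquad\|\theta\|_{H^1_v}\la\|\p_3q\|+D+\ep.
\]
The vertical equation gives $\|\p_3q\|\la D+\ep+\ep\|\p_3\theta\|$. Hence
\begin{equation}\label{qH1}
\|q\|_{H^1_v}+\|\theta\|_{H^1_v}\la D+\ep,\qquad\|G_0\|+\|G_3\|\la\ep(1+D).
\end{equation}
We claim that also $\|G_h\|_{(H^1_v)'}\la\ep(1+D)$. Split a test function as $\chi_\ep\phi+(1-\chi_\ep)\phi$. The support of $\chi_\ep$ has measure $O(\ep)$, and there $|G_h|=|i\omega u_h+u_h^\perp+i\xi q|\la D+\ep$. For the second piece we integrate $\cL u$ by parts. This proves the claim. Since $|1-\omega^2|=\sigma(1+|\omega|)$, the functional of Lemma \ref{helm} satisfies
\[
|\ell(\phi)|\la\ep(\sigma+r)(1+D)\|\phi\|_{H^1_v}.
\]
For $n>n_0:=K^2$, we have $\omega^2|a_n-r^2|\gtrsim\sigma n^2$ by \eqref{minmax}. We sum these modes by duality and the others by the triangle inequality. This gives
\begin{equation}\label{qres}
\|q\|_{H^1_v}\la\ep(\sigma+r)(1+D)\Big(\frac1\sigma+\sum_{n\le n_0}\frac1{|r^2-a_n|}\Big).
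\end{equation}
The components $u_\pm$ solve
\[
\big(i(\omega\pm1)\br+\ep\mu r^2-\ep^2\p_3^2\big)u_\pm=\br(\ep u_\pm^\sharp-i\xi_\pm q)+i\ep\lambda\xi_\pm\theta.
\]
We apply Lemma \ref{layer}, and recover $\p_3u_3$ from the mass equation. This gives
\[
\|\tilde U\|_\diamond:=\|(q,u_3)\|_{H^1_v}+\|u_h\|+\|d^{1/2}\p_3u_h\|\la\frac{\sigma+r}\sigma\|q\|_{H^1_v}+\frac{\ep(1+rD)}\sigma.
\]
In $\mathcal R$ we have $(\sigma+r)^2\la\sigma$ and $r/\sigma\la1/r$. So \eqref{qH1} and \eqref{qres} yield
\begin{gather}
\|\tilde U\|_\diamond\la D/r+\ep/\sigma,\label{P1}\\
\|\tilde U\|_\diamond\la(1+D)\Gamma,\qquad\Gamma:=\min\Big(\frac1r,\ \frac\ep\sigma+\sum_{n\le n_0}\frac\ep{|r^2-a_n|}\Big).\label{P2}
\end{gather}

\step{Step 4: integration in frequency.} All integrals in this step are restricted to $\mathcal R$. From \eqref{P1}, we get $\|U^{(1)}\|_{L^2_t(\diamond)}\la1/r$ for each $\xi$. Hence
\begin{equation}\label{U1}
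\|U^{(1)}\|_{L^2_{t,x_h}(\diamond)}\la1.
\end{equation}
We now show that
\begin{equation}\label{J}
\mathcal J:=\Big\|\int\|\tilde U^{(1)}\|_{L^2(S_r;\diamond)}\,dr\Big\|_{L^2_\tau}\la\sqrt\ep.
\end{equation}
There are $O(|\log\ep|)$ dyadic ranges $r\simeq R$, so it suffices to treat one of them. The change of variable $y=r^2$ gives
\[
\int_{r\simeq R}\Gamma^2\,dr\la\frac\ep{R^2},\qquad\int_{r\simeq R}\Gamma\,dr\la\ep R\Big(\frac1{R^2+\sigma}+\sum_{n\le n_0}\frac1{R^2+|a_n|}\Big).
\]
By \eqref{U2}, the norm of $D$ in $L^2(d\tau\,d\xi)$ on this range is $O(R)$. By the Cauchy-Schwarz inequality, the term $D\Gamma$ in \eqref{P2} contributes $\la\sqrt\ep$ to $\mathcal J$.

For the term $\Gamma$, notice that \eqref{minmax} gives $|\{\omega:|\Lambda_n|\le y\}|\la y$. Since $\sigma|\Lambda_n|\la|a_n|$, it follows that $|\{\omega:|a_n|\le y\}|\la\sqrt y$. Therefore
\[
\int\frac{d\omega}{(R^2+|a_n|)^2}+\int\frac{d\omega}{(R^2+\sigma)^2}\la R^{-3}.
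\]
The circle $S_r$ contributes a factor $R^{1/2}$, and $d\tau=d\omega/\ep$. So this term is $\la R^{1/2}\cdot\ep R\cdot\ep^{-1/2}R^{-3/2}=\sqrt\ep$. This proves \eqref{J}.

\step{Step 5: return to physical space.} The trace inequality \cite{AH} states that, uniformly in $r,\varrho>0$,
\[
\int_{|x_h|\le\varrho}\Big|\int_{S_r}e^{ix_h\cdot\xi}g(\xi)\,d\sigma(\xi)\Big|^2dx_h\ls\varrho\,\|g\|_{L^2(S_r)}^2.
\]
Let $f$ be any of $U^{(1)}$, $\p_3q^{(1)}$, $\p_3u_3^{(1)}$ and $d^{1/2}A$. By \eqref{U1} and \eqref{J},
\begin{equation}\label{loc}
\varrho^{-1}\int_\R\int_0^1\int_{|x_h|\le\varrho}|f|^2\la\min(\ep,\varrho^{-1}).
\end{equation}
Horizontal derivatives cost only powers of $K$. Let $\Theta=x_h^\perp\cdot\nabla_h$. The generator of rotations acts as $\Theta$ on scalars and as $\Theta u_h-u_h^\perp$ on horizontal vectors. It commutes with $L$ and with our frequency cut-offs, and it preserves the class of data. So \eqref{loc} holds for $\Theta f$ as well.

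For $\varrho\ge1$, Sobolev's inequality in polar coordinates gives
\[
\sup_{\varrho\le|x_h|\le2\varrho}|f|^2\ls\varrho^{-1}\sum_{|\alpha|\le1,\ j\le1}\int_{|x_h|\le2\varrho}|\p^\alpha\Theta^jf|^2dx_h.
\]
On the unit disc we use $H^2\subset L^\infty$. Summing over dyadic $\varrho$, we obtain $\|f\|_{L^2L^2W^3}\la\sqrt\ep$. Also $\|A\|_{L^2L^2H^j}\ls\ep^{-1/2}$ for all $j$, by the energy identity. So \eqref{hardy} gives
\[
\|U^{(1)}\|_{L^2L^\infty W^3}\la\sqrt\ep,\qquad\|U^{(1)}\|_{L^2L^\infty H^3}\la1.
\]

For $U^{(2)}$, estimate \eqref{U2} gives at each $\xi$
\[
\|(U^{(2)},\p_3q^{(2)},\p_3u_3^{(2)})\|_{L^2_tL^2}\la\frac{\sqrt\ep}r,\qquad\|B\|_{L^2_tL^2}\la1,\qquad\|U^{(2)}\|_{L^2_tL^\infty}\la\frac{\ep^{1/4}}{r^{1/2}}.
\]
We integrate these bounds in $L^1_\xi$ and in $L^2_\xi$. For $\eta'$ small enough, \eqref{F1}, \eqref{F2} and the $L^2_t$ part of \eqref{F3} follow.

The same argument applies to the part $U^f_R$ of $U^f$ with $R\le r<2R$. It gives
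\[
\|U^f_R\|_{L^2L^\infty W^3}\la\sqrt\ep+\ep^{1/4}R^{3/2}.
\]
By \eqref{decay} and \eqref{hom}, the times $t\ge K^{11}R^{-2}$ contribute $O(\ep)$ to the $L^1L^\infty W^3$ norm. The Cauchy-Schwarz inequality on the earlier times gives
\[
\|U^f_R\|_{L^1L^\infty W^3}\la\sqrt\ep/r_0+\ep^{1/4}\ls\ep^{2\eta}.
\]
Summing over $R$ completes the proof of \eqref{F3}.
\end{proof}

\section{Quantitative stability analysis for all times}\label{s4}

We now prove Theorem \ref{main}. We fix a small $\eta>0$. In this section, $\la$ refers to $K=\ep^{-\eta}$.

\subsection{Construction of the ansatz}

\step{Decay of the limit flow.} In Fourier variables, \eqref{qg} is a heat-type equation with damping rate at least $c_0r^2$. For every $j$ there is $j'$ such that its nonlinear term is pointwise $O(r_+^{-j}\|\nabla_hQ\|_{H^{j'}}^2)$. By \eqref{qgb}, this is integrable in time. Duhamel's formula then bounds $\|\nabla_h^aQ\|_{H^j}$ and $\|\nabla_h^aQ\|_{W^j}$ by the convolution of a finite measure with $(1+t)^{-(a+1)/2}$ and $(1+t)^{-(a+2)/2}$ respectively. Hence, for all $j$ and all $p>2$,
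\begin{equation}\label{Qdec}
Q\in L^p_tH^j\cap L^2_tW^j,\qquad\nabla_hQ\in L^1_tW^j,\qquad\nabla_h^2Q,\ \p_tQ\in L^1_tH^j.
\end{equation}

\step{The slow part.} Let $\beta$ solve $\ep^2\beta''=i\br\beta$ with $\beta(0)=\beta(1)=1$. We write $\mathcal B$ for any profile with $|\p_3^j\mathcal B|\ls\ep^{-j}e^{-c_0d/\ep}$ for all $j$. The Liouville-Green approximation gives
\[
\beta=e^{-x_3\sqrt{i\br(0)}/\ep}+e^{-(1-x_3)\sqrt{i\br(1)}/\ep}+\ep\mathcal B,\qquad\operatorname{Im}\langle\br\beta\rangle=-\ep k+O(\ep^2).
\]
Set $\bar u=\nabla_h^\perp Q$ and
\[
u^{bl}=-(\operatorname{Re}\beta)\bar u-(\operatorname{Im}\beta)\bar u^\perp,\qquad u^1=\big(\p_t\bar u+\bar u\cdot\nabla_h\bar u-\mu\br^{-1}\Delta_h\bar u\big)^\perp.
\]
Then $\ep^2\p_3^2u^{bl}=\br(u^{bl})^\perp$ and $\dv_hu^{bl}=(\operatorname{Im}\beta)\Delta_hQ$. We define $U^s=(q^s,u^s)$ by
\begin{gather*}
q^s+\ep\Phi(q^s)=Q,\qquad u^s_h=\bar u+u^{bl}+\ep(1-\chi_\ep)u^1,\\
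\br u_3^s=x_3\langle J\rangle-\int_0^{x_3}J,\qquad\text{where}\quad J=\ep m\p_tQ+\br\dv_hu^s_h.
\end{gather*}

\begin{proposition}\label{slow}
The function $U^s$ satisfies \eqref{E}. Moreover, for all $j$ and all $p\in(2,\infty]$,
\begin{gather*}
\|(U^s-\e Q,\ep\p_3U^s)\|_{L^\infty L^2H^j}\ls\sqrt\ep,\qquad\|u_3^s\|_{(L^1\cap L^\infty)L^\infty H^j}\ls\ep,\\
\|\nabla_hU^s\|_{L^1L^\infty W^j}+\|U^s\|_{L^2L^\infty W^j}+\|(u^s,\nabla_hq^s)\|_{L^2L^\infty H^j}+\|q^s\|_{L^pL^\infty H^j}\ls1,\\
\|d^{1/2}\p_3U^s\|_{(L^2\cap L^\infty)L^2H^j}\ls1,\qquad\|(\cN(U^s),\ep\p_3\cN(U^s))\|_{(L^1\cap L^2)L^2H^j}\ls\sqrt\ep.
\end{gather*}
\end{proposition}

\begin{proof}
Write $\mathcal Q$ for any function which is bounded in $(L^1\cap L^\infty)L^\infty H^j$ for all $j$, together with its vertical derivatives. By \eqref{qgb} and \eqref{Qdec}, this includes $\nabla_h^2Q$, $\p_tQ$, $Q\nabla_hQ$, $Q^3$, $u^1$ and $\p_tu^1$.

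We have $q^s=Q+\ep Q^2\varphi_1(x_3,\ep Q)$ with $\varphi_1$ smooth, and
\[
\dv_hu^1=-\p_t\Delta_hQ-\bar u\cdot\nabla_h\Delta_hQ+\mu\br^{-1}\Delta_h^2Q.
\]
Equation \eqref{qg} says that the terms of order $\ep$ in $\langle J\rangle$ cancel. So $\langle J\rangle=\ep^2\mathcal Q$. It follows that $u_3^s$ and $\dv u^s$ are sums of terms $\ep(1+\mathcal B)\mathcal Q$, and that
\[
m\p_tQ+\ep^{-1}\dv(\br u^s)=\ep\mathcal Q.
\]
In the momentum equation, the pressure terms add up to $\ep^{-1}\nabla Q$. This cancels $\ep^{-1}\bar u^\perp$. The singular terms in $u^{bl}$ cancel each other exactly. The interior terms of order one are cancelled by $(u^1)^\perp$. In the mass equation, $\bar u\cdot\nabla_hq^s=0$.

Each remaining term of $\cN(U^s)$ has the form $(\ep+\mathcal B)\mathcal Q$. The estimates follow from $\|\mathcal B\|\ls\sqrt\ep$ and $\|d^{1/2}\p_3\mathcal B\|\ls1$.
\end{proof}

\step{The approximate solution.} Let $U^a=U^s+U^f$. We denote by $\rho^a$ and $\rho^s$ the densities associated with $q^a$ and $q^s$. Then $\cN(U^a)=R+(0,\nabla\Psi^a)$, where $\Psi^a=\Phi(q^a)-\Phi(q^s)$ and
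\begin{align*}
R={}&\cN(U^s)+u^s\cdot\nabla U^f+u^f\cdot\nabla U^a\\
&+\Big(-\frac{c'}c(q^fu_3^a+q^su_3^f),\ \Big(\frac1{\rho^a}-\frac1{\rho^s}\Big)\cL u^s+\Big(\frac1{\rho^a}-\frac1\br\Big)\cL u^f\Big).
\end{align*}

\begin{lemma}\label{res}
Let $R_0$ be the first component of $R$. Then
\[
\|R\|_{L^1L^2H^2}+\|\Psi^a\|_{L^2L^2H^2}\ls\ep^{1/2-2\eta},\qquad\|(R,\nabla\Psi^a,\ep\p_3R_0)\|_{L^2L^2H^1}\la1.
\]
\end{lemma}

\begin{proof}
The horizontal transport terms and $q^fu_3^a$ are bounded in $L^1L^2H^2$ by
\[
\|U^f\|_{L^2L^2W^3}\|(u^s,\nabla_hU^a,u_3^a)\|_{L^2L^\infty H^2}\ls\ep^{1/2-2\eta}.
\]
For the vertical transport terms, \eqref{hardy} gives the bound
\[
\|u_3^s\|_{L^2L^\infty W^2}\|\p_3U^f\|_{L^2L^2H^2}+\|\p_3u_3^f\|_{L^2L^2W^2}\|d^{1/2}\p_3U^a\|_{L^2L^2H^2}\ls\ep^{1/2-2\eta}.
\]
The viscous terms are bounded by $\|(q^s,q^f)\|_{L^2L^\infty W^2}\|\ep\cL(u^s,u^f)\|_{L^2L^2H^2}\ls\sqrt\ep$. The term $q^su_3^f$ is bounded by $\|q^s\|_{L^pL^\infty H^2}\|u_3^f\|_{L^{p'}L^2W^2}$. Here we take $p$ close to $2$ and interpolate between \eqref{F1} and \eqref{F3}. Finally,
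\[
\|\Psi^a\|_{L^2L^2H^2}\ls\|q^f\|_{L^2L^2W^2}\|(q^s,q^f)\|_{L^\infty L^\infty H^2}\ls\ep^{1/2-\eta}.
\]
For the second estimate, we put one factor of each product in $L^\infty_t$ by \eqref{E}. For instance, the vertical transport terms are bounded by $\|\p_3u_3\|_{L^\infty L^2H^2}\|d^{1/2}\p_3U\|_{L^2L^2H^2}\la1$, where each factor is taken from $U^s$ or $U^f$. The largest terms of $\p_3R_0$ are $\p_3u\cdot\nabla q=O(\ep^{-1})$ and $u\cdot\nabla\p_3q=O(\ep^{-1/2})$.
\end{proof}

\subsection{The remainder and uniform a priori bounds}

Let $U$ be the maximal solution given by Proposition \ref{local}. The remainder $V=(p,v)=U-U^a$ solves
\begin{equation}\label{V}
(\p_t+u\cdot\nabla)V+\ep^{-1}\cA V+(0,\rho^{-1}\cL v)=S-R-(0,\nabla(\Psi^a+\Psi)),
\end{equation}
where
\[
S=-v\cdot\nabla U^a+\Big(\frac{c'}c(pu_3+q^av_3),\,-b\,\ep\cL u^a\Big),\quad b=\frac1\ep\Big(\frac1\rho-\frac1{\rho^a}\Big),\quad\Psi=\Phi(q)-\Phi(q^a).
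\]
The velocity belongs to $L^2_{\rm loc}(W^{1,\infty}(\Omega))$ and vanishes on the walls. So the top-order transport estimates below are justified by mollification and Friedrichs' lemma.

We use two weights, $\hbar=\ep^{2\eta}$ and $\nu=\ep^{\sqrt\eta}$. Let
\[
|f|_j^2=\sum_{|\alpha|\le j}\hbar^{2|\alpha|}\|\p^\alpha f\|_{L^2(\Omega)}^2,\qquad\mathcal Dv=(\nabla_hv,\dv v,\sqrt\ep\,\p_3v).
\]
For a time interval $I$, we define
\begin{align*}
\mathcal E(I)&=\sup_I|V|_2+\Big(\int_I|\mathcal Dv|_2^2\Big)^{1/2},\\
\mathcal Y(I)&=\ep\sup_I|(\p_3p,\mathcal Dv)|_1+\Big(\int_I|(\p_3p,\nu\nabla_hp,\ep\cL v)|_1^2\Big)^{1/2},\qquad X(I)=\mathcal E(I)+\hbar\,\mathcal Y(I).
\end{align*}
We write $X(t)=X([t,t])$. By \eqref{data} and \eqref{trace}, the function $(\rho_{in}-\br)/(\ep m)$ is bounded in $L^\infty H^{3/2}$. It differs from $q(0)$ by $\ep$ times a quadratic term. So \eqref{F0} and Proposition \ref{slow} give
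\begin{equation}\label{X0}
X(0)\ls\ep^{1/2-2\eta}.
\end{equation}
From now on we work on an interval $[0,T]\subset[0,T^*)$ on which
\begin{equation}\label{boot}
X([0,T])\le\ep^{1/2-3\eta}.
\end{equation}
This implies
\begin{gather*}
\|V\|_{L^\infty L^2H^2}+\|(\mathcal Dv,\p_3v_3)\|_{L^2L^2H^2}+\|(\p_3p,\nu\nabla_hp,\ep\cL v)\|_{L^2L^2H^1}\la\ep^{1/2},\\
\|(\p_3p,\p_3v_3,\sqrt\ep\,\p_3v_h)\|_{L^\infty L^2H^1}\la\ep^{-1/2}.
\end{gather*}
By \eqref{prod} and \eqref{trace}, we deduce
\begin{equation}\label{B1}
\begin{gathered}
\|(p,v_3,\ep^{1/4}v_h)\|_{L^\infty L^\infty H^{3/2}}\la1,\qquad\|v_3\|_{L^2L^\infty H^{5/2}}\la\ep^{1/2},\\
\|v\|_{L^4L^\infty H^2}+\|\nabla_hv\|_{L^2L^\infty H^{3/2}}\la\ep^{1/4},\\
\|p\|_{L^4L^2\cM^2}+\|p\|_{L^4L^\infty\cM^{3/2}}\la\nu^{-1/2}\ep^{1/2}.
\end{gathered}
\end{equation}
For the last norm, we applied \eqref{trace} to $p-\langle p\rangle$. Using also \eqref{E}, \eqref{comp} and \eqref{F1}, we get for the full solution
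\begin{equation}\label{B2}
\begin{gathered}
\|(q,u_3)\|_{L^\infty L^\infty H^{3/2}}\la1,\qquad\|\p_3(q,u_3)\|_{L^\infty L^2H^1}\la\ep^{-1/2},\\
\|\p_3^2u_3\|_{L^2L^2H^1}+\|(\nabla_hu,\p_3u_3)\|_{L^2L^\infty H^{3/2}}\la\ep^{-1/2},\\
\|\p_3^2u_h\|_{L^2L^2H^1}+\|\p_3u_h\|_{L^2L^\infty H^{3/2}}\la\ep^{-3/2},\qquad\|\nabla_hu_3\|_{L^2L^\infty L^\infty}\la\ep^{1/2}.
\end{gathered}
\end{equation}
In particular $|\rho-\br|\la\ep$. By the chain rule, $b$ obeys the same bounds as $p$ in the horizontal norms above. Moreover $\Psi=\Phi'(q^a)p+\Psi_2$, where $\Phi'=\p_q\Phi$ and
\begin{equation}\label{Psi2}
\|\Psi_2\|_{L^2L^2H^2}\ls\|p\|_{L^4L^\infty\cM^{3/2}}\|p\|_{L^4L^2\cM^2}\la\nu^{-1}\ep.
\end{equation}

\begin{lemma}\label{crude}
Let $F=(f_0,f)=\p_tV+LV$. Then
\[
\|F\|_{L^2L^2H^1}\la1,\qquad\|v_3\|_{L^2L^\infty W^{2,3}}\la\nu^{-1}\ep^{1/2+\kappa}.
\]
\end{lemma}

\begin{proof}
We have
\[
F=-u\cdot\nabla V-\big(0,(\rho^{-1}-\br^{-1})\cL v+\nabla(\Psi^a+\Psi)\big)+S-R.
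\]
The terms $R$ and $\nabla\Psi^a$ are covered by Lemma \ref{res}. We bound the others in $L^2L^2H^1$ with \eqref{prod}:
\begin{itemize}
\item $u_h^a\cdot\nabla_hV$ and $v_h\cdot\nabla_hU^a$ by $\|U^a\|_{L^2L^\infty W^2}\|V\|_{L^\infty L^2H^2}\la\ep^{1/2}$;
\item $v_h\cdot\nabla_hV$ by $\ep^{-1/4}\nu^{-1}\ep^{1/2}$, up to a power of $K$;
\item $u_3\p_3V$, $(\rho^{-1}-\br^{-1})\cL v$, $b\,\ep\cL u^a$, $pu_3$ and $q^av_3$ by $\la1$, putting $u_3$, $q$, $b$, $p$ and $q^a$ respectively in $L^\infty L^\infty H^{3/2}$;
\item $\nabla\Psi$ by $\la1$: its vertical component contains $O(q)\p_3p$ and $O(p)\p_3q^a$, treated as above, and its other terms are controlled by \eqref{Psi2} and by $\|\Phi'(q^a)p\|_{L^2L^2H^2}\la\ep^{1/2}$.
\end{itemize}
It remains to bound $v_3\p_3U^a$. We use \eqref{hardy} for $\p_3U^s$ and $A$, and \eqref{B1} for the rest:
\begin{align*}
\|v_3\p_3U^a\|_{L^2L^2H^1}\ls{}&\|\p_3v_3\|_{L^2L^2H^1}\|d^{1/2}\p_3U^s\|_{L^\infty L^2W^1}+\|\p_3v_3\|_{L^\infty L^2H^1}\|d^{1/2}A\|_{L^2L^2W^1}\\
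&+\|v_3\|_{L^\infty L^\infty H^{3/2}}\|(B,\p_3q^f,\p_3u_3^f)\|_{L^2L^2H^1}\la1.
\end{align*}

Next, we apply Lemma \ref{vert} with $G=\ep F-(0,\ep\br^{-1}\cL v)$. Split a test function as $\chi_\ep\phi+(1-\chi_\ep)\phi$, and integrate by parts against the second piece. At each $\xi$, this gives
\[
\|\ep\cL v\|_{(H^1_v)'}\ls\sqrt\ep\,\big(\|\ep\cL v\|+r_+D(v)\big).
\]
So $\|G\|_{L^2_{t,x_h}(H^1_v)'}\la\ep$, and $N\la\nu^{-1}\ep^{1/2}$.
\end{proof}

\subsection{Estimates for the density and second derivatives}

\begin{lemma}\label{dens}
We have $\|\p_3^2q\|_{L^\infty L^2L^2}\la\ep^{-3/2}$.
\end{lemma}

\begin{proof}
Let $\psi=\log(\rho/\br)=\ep q/c$ and $a=\rho P'(\rho)/\lambda'\simeq1$. We use $y=\lambda'\p_3\psi+\rho u_3$, a vertical analogue of the effective momentum of \cite{BD}. The mass equation gives
\[
\p_3\dv u=-(\p_t+u\cdot\nabla)\p_3\psi-\p_3u\cdot\nabla\psi+\p_3(u_3/c).
\]
Inserting this in the vertical momentum equation, we find
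\[
(\p_t+u\cdot\nabla)y+\ep^{-2}ay=\ep^{-2}H_1+H_2,
\]
where
\begin{align*}
H_1&=a\rho u_3+\rho(P'(\rho)/c-1),\\
H_2&=\mu\Delta_hu_3-\ep\p_3\dv_hu_h-\rho u_3\dv u+\lambda'\p_3(u_3/c)-\lambda'\p_3u\cdot\nabla\psi.
\end{align*}
We differentiate in $x_3$ and test with $\rho\,\p_3y$. The damping yields
\begin{equation}\label{y}
\|\p_3y\|_{L^\infty L^2L^2}\ls\|\p_3y(0)\|_{L^2}+\|\p_3H_1-y\p_3a\|_{L^\infty L^2L^2}+\ep\|\p_3H_2-\p_3u\cdot\nabla y\|_{L^2L^2L^2}.
\end{equation}
Let $\Sigma=\|\p_3^2\psi\|_{L^\infty L^2L^2}$. By \eqref{B2} and \eqref{trace},
\[
\|\p_3\psi\|_{L^\infty L^2H^1}\la\sqrt\ep,\qquad\|\nabla_h\psi\|_{L^\infty L^\infty L^4}\la\ep,\qquad\|\p_3\psi\|_{L^\infty L^\infty L^4}\ls1+\Sigma.
\]
Also $\|\nabla_hy\|_{L^\infty L^2L^2}\la1$ and $\|\p_3(\rho u_3)\|_{L^\infty L^2L^2}\la\ep^{-1/2}$.

The first term on the right of \eqref{y} is $O(\ep^{-1/2})$ by \eqref{data}. In the second one, the largest contributions are $\p_3u_3$ and $(\p_3\psi)^2$, which are $\la\ep^{-1/2}$ and $\la\sqrt\ep(1+\Sigma)$. For the third one, \eqref{B2} gives the following bounds in $L^2L^2L^2$, in the sense of $\la$:
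\begin{itemize}
\item $\ep^{-3/2}$ for $\p_3u_h\cdot\nabla_hy$, $\p_3u_h\cdot\nabla_h\p_3\psi$ and $\p_3^2u_h\cdot\nabla_h\psi$;
\item $\ep^{-1}+\ep^{-1/2}\Sigma$ for $\p_3u_3\p_3y$, $\p_3u_3\p_3^2\psi$ and $\p_3^2u_3\p_3\psi$;
\item $\ep^{-1}$ for the derivatives of the first four terms of $H_2$.
\end{itemize}
Hence $\Sigma\la\ep^{-1/2}+\sqrt\ep\,\Sigma$. So $\Sigma\la\ep^{-1/2}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{aux}
If $\eta$ is small enough, then $\hbar\,\mathcal Y(I)\ls X(t_0)+\mathcal E(I)+\sqrt\ep$ for every $I=[t_0,t_1]\subset[0,T]$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{diss} to $V$, and integrate in $\xi$ with the weight $1+\hbar^2r^2$. We first use \eqref{da}. We then use $\nu^2$ times \eqref{db} for $r<1$, and finally \eqref{dc}. The terms $r_+^2\mathcal K$ give $O(\hbar^{-2}\mathcal E(I)^2)$. The terms in $F$ give $\la\ep\nu^2$ by Lemma \ref{crude}. This is $O(\ep)$ for small $\eta$.

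It remains to bound $\ep^2\iint\p^\alpha\p_3f_0\,\p^\alpha\p_3p$ for $|\alpha|\le1$. We integrate by parts the term $u\cdot\nabla\p^\alpha\p_3p$. The integral then takes the form $\ep^2\iint g\,\p^\alpha\p_3p$. By \eqref{E}, \eqref{B1}, \eqref{B2} and Lemmas \ref{res} and \ref{dens}, each term of $g$ is $\la\ep^{-1}$ in $L^2L^2L^2$:
\begin{itemize}
\item $\p^\alpha(\p_3u_h\cdot\nabla_hp)$ is $\la\ep^{-3/2}\ep^{1/2}$;
\item the products of $\nabla_hu$ or $\p_3u_3$ with $\p_3p$, with at most one more horizontal derivative, are $\la\ep^{-1/2}\ep^{-1/2}$;
\item the commutator $\nabla_hu_3\,\p_3^2p$ is $\la\ep^{1/2}\ep^{-3/2}$;
\item $\p^\alpha(\p_3v\cdot\nabla q^a)$ and $\p^\alpha\p_3R_0$ are $\la\ep^{-1}$;
\item the terms coming from $v\cdot\nabla\p_3q^a$, $pu_3$ and $q^av_3$ are $\la\ep^{-1/4}$.
\end{itemize}
So the integral is $\la\ep^2\ep^{-1}\ep^{1/2}$, which is $O(\ep)$.
\end{proof}

\subsection{The energy estimate}

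For $I\subset[0,T]$, let
\[
g(I)=\ep^\eta+\|\nabla_hU^s\|_{L^1L^\infty W^2}+\|U^s\|_{L^2L^\infty W^2}+\|d^{1/2}\p_3U^s\|_{L^2L^2W^2},
\]
the time norms being taken on $I$. Write $\p_3U^a=A'+(0,B,0)$. By Propositions \ref{fast} and \ref{slow},
\begin{equation}\label{g}
\begin{gathered}
\|(\nabla_hU^a,u_3^a)\|_{L^1L^\infty W^2}+\|U^a\|_{L^2L^\infty W^2}+\|d^{1/2}A'\|_{L^2L^2W^2}\ls g(I),\\
\|u_3^a\|_{L^2L^\infty W^2}\ls\ep^{1/2-\eta}.
\end{gathered}
\end{equation}

\begin{lemma}\label{energy}
If $\eta$ is small enough, then for every $I=[t_0,t_1]\subset[0,T]$,
\[
\mathcal E(I)^2\ls X(t_0)^2+g(I)X(I)^2+\ep^{1/2-2\eta}X(I)+\ep.
\]
\end{lemma}

\begin{proof}
Let $|\alpha|\le2$ and $V^\alpha=\p^\alpha V$. Write $(V|V')_\rho=\int_\Omega\rho(c^{-1}pp'+v\cdot v')$. We apply $\p^\alpha$ to \eqref{V} and test with $V^\alpha$. The transport term is conservative for the weight $\rho$. The singular terms give
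\[
\frac1\ep\int_\Omega\frac\rho\br\dv(\br p^\alpha v^\alpha)=-\int_\Omega\rho\,p^\alpha v^\alpha\cdot\nabla(q/c).
\]
Hence
\[
\frac12\frac d{dt}(V^\alpha|V^\alpha)_\rho+\int_\Omega\cL v^\alpha\cdot v^\alpha=\sum_{j=1}^5I_j,
\]
where
\begin{gather*}
I_1=\int_\Omega\rho\,p^\alpha v^\alpha\cdot\nabla(q/c)+\frac12\int_\Omega\rho\,(1/c)'u_3|p^\alpha|^2,\qquad I_2=-([\p^\alpha,u]\cdot\nabla V|V^\alpha)_\rho,\\
I_3=-\int_\Omega\rho\,[\p^\alpha,\rho^{-1}]\cL v\cdot v^\alpha,\qquad I_4=\int_\Omega\p^\alpha(\Psi^a+\Psi)\dv(\rho v^\alpha),\\
I_5=(\p^\alpha(S-R)|V^\alpha)_\rho.
\end{gather*}
We multiply by $\hbar^{2|\alpha|}$ and integrate in time. We abbreviate $X=X(I)$ and $g=g(I)$. We call a term \emph{negligible} if it is $\la\nu^{-2}\ep^{1+\kappa}$. For small $\eta$, such a term is $O(\ep)$.

\step{Term $I_1$.} We write $U=U^a+V$ in the coefficients. By \eqref{g} and \eqref{hardy}, the part with $U^a$ is $O(gX^2)$. The rest is cubic in $V$, and we use \eqref{B1}.

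The term $p^\alpha v_h^\alpha\cdot\nabla_hp$ is bounded by
\[
\|p\|_{L^4L^2L^4}\|v\|_{L^4L^\infty L^4}\|\nabla_hp\|_{L^2L^2L^2}\quad\text{or}\quad\|p^\alpha\|_{L^\infty L^2L^2}\|v^\alpha\|_{L^2L^\infty L^4}\|\nabla_hp\|_{L^2L^2L^4},
\]
according to whether $\alpha=0$ or $\alpha\ne0$. Both are $\la\nu^{-2}\ep^{5/4}$. The second form also bounds $p^\alpha v_3^\alpha\p_3p$, for every $\alpha$, by $\la\ep^{3/2}$. The terms $p^\alpha v_3^\alpha p$ and $v_3|p^\alpha|^2$ are bounded by
\begin{equation}\label{ppv}
\|p\|_{L^4L^2\cM^2}^2\|v_3\|_{L^2L^\infty H^2}\la\nu^{-1}\ep^{3/2}.
\end{equation}
All these terms are negligible.

\step{Term $I_2$.} The commutator with $u_h^a$ gives $O(gX^2)$. The commutator with $u_3^a$ gains a factor $\hbar$. It is bounded by
\[
\hbar\,\|u_3^a\|_{L^2L^\infty W^2}\Big(\int_I|\p_3V|_1^2\Big)^{1/2}X\ls\hbar\,\ep^{1/2-\eta}(\ep^{-1/2}+\hbar^{-1})X^2\ls\ep^\eta X^2.
\]
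This is the reason for the weight $\hbar$. By \eqref{prod}, the commutator with $v_h$ is bounded by
\[
\|\nabla_hv\|_{L^2L^\infty H^{3/2}}\|\nabla_hV\|_{L^2L^2H^1}\|V\|_{L^\infty L^2H^2}\la\nu^{-1}\ep^{5/4}.
\]
The commutator with $v_3$ is the critical term. By Lemma \ref{crude}, it is bounded by
\[
\|v_3\|_{L^2L^\infty W^{2,3}}\|\p_3V\|_{L^2L^2H^1}\|V\|_{L^\infty L^2H^2}\la\nu^{-1}\ep^{1+\kappa}.
\]
So the last two terms are negligible.

\step{Term $I_3$.} Here $\alpha\ne0$. We write $\rho^{-1}=(\rho^a)^{-1}+\ep b$. The first part gives
\[
\|\nabla_hq^a\|_{L^2L^\infty W^1}\,\hbar\Big(\int_I|\ep\cL v|_1^2\Big)^{1/2}X\ls gX^2.
\]
For the second part, we put $v^\alpha$ and one of the other two factors in $L^4_{x_h}$. It is negligible, since
\[
\|\nabla_hb\|_{L^\infty L^2H^1}\|\ep\cL v\|_{L^2L^2H^1}\|\nabla_hv\|_{L^2L^\infty H^{3/2}}\la\ep^{5/4}.
\]

\step{Term $I_4$.} We have
\[
\dv(\rho v^\alpha)=\rho\big(\dv v^\alpha-v_3^\alpha/c+\ep v^\alpha\cdot\nabla(q/c)\big).
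\]
Putting $v^\alpha$ in $L^2L^\infty L^4$, we see that the last term is $\la\sqrt\ep X$ in $L^2L^2L^2$. Hence $\hbar^{|\alpha|}\|\dv(\rho v^\alpha)\|_{L^2L^2L^2}\ls X$. So $\Psi^a$ gives $O(\ep^{1/2-2\eta}X)$ by Lemma \ref{res}, and $\Phi'(q^a)p$ gives $O(gX^2)$ by \eqref{g}. The contribution of $\Psi_2$ is negligible by \eqref{Psi2}.

\step{Term $I_5$.} The residual $R$ gives $O(\ep^{1/2-2\eta}X)$. By \eqref{g} and \eqref{hardy}, the terms $v_h\cdot\nabla_hU^a$, $v_3A'$, $pu_3^a$ and $q^av_3$ give $O(gX^2)$. The term $pv_3$ is bounded as in \eqref{ppv}. The two remaining terms, $v_3B$ and $b\,\ep\cL u^a$, are bounded by
\begin{gather*}
\|v_3\|_{L^2L^\infty W^{2,3}}\|B\|_{L^2L^2H^2}\|v\|_{L^\infty L^2H^2}\la\nu^{-1}\ep^{1+\kappa},\\
\|b\|_{L^4L^2\cM^2}\|\ep\cL u^a\|_{L^2L^2H^2}\|v\|_{L^4L^\infty H^2}\la\nu^{-1/2}\ep^{5/4}.
\end{gather*}
Both are negligible.
\end{proof}

\subsection{Conclusion of the proof}

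We first fix $\eta$ small in terms of $\kappa$ and $\delta$, and then take $\ep$ small. By Lemmas \ref{aux} and \ref{energy},
\[
X(I)\le C\big(X(t_0)+g(I)^{1/2}X(I)+\ep^{1/2-2\eta}\big)
\]
for every $I=[t_0,t_1]\subset[0,T]$. By Proposition \ref{slow}, we can split $\R_+$ into intervals on which $Cg(I)^{1/2}\le1/2$. Their number is bounded independently of $\ep$. Iterating from \eqref{X0}, we obtain
\[
X([0,T])\le C'\ep^{1/2-2\eta},
\]
where $C'$ does not depend on $T$ or $\ep$. For small $\ep$, this is strictly better than \eqref{boot}. By continuity, it holds for all $T<T^*$.

This bound, \eqref{E}, \eqref{B2} and Lemma \ref{dens} control the norms in Proposition \ref{local} on bounded time intervals. Hence $T^*=\infty$. Since $|\rho-\br|\la\ep$, item (1) is proved.

Finally, we have $\|V\|_{L^\infty L^2H^2}\la\sqrt\ep$ and
\[
\Big\|\frac{\rho-\br}{\ep m}-q\Big\|_{L^\infty L^2H^2}\la\ep,\qquad\|U^s-\e Q\|_{L^\infty L^2H^2}\ls\sqrt\ep.
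\]
Together with \eqref{F1}, this proves item (2). Estimate \eqref{rate} follows from $H^2\subset L^\infty$. The proof of Theorem \ref{main} is complete.\qed

\begin{thebibliography}{99}
\bibitem{AH} S. Agmon, L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976).
\bibitem{BMN} A. Babin, A. Mahalov, B. Nicolaenko, \emph{Global regularity of 3D rotating Navier-Stokes equations for resonant domains}, Indiana Univ. Math. J. 48 (1999).
\bibitem{BFP} E. Bocchi, F. Fanelli, C. Prange, \emph{Anisotropy and stratification effects in the dynamics of fast rotating compressible fluids}, arXiv:2011.02411.
\bibitem{BD} D. Bresch, B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. 238 (2003).
\bibitem{BDGV} D. Bresch, B. Desjardins, D. G\'erard-Varet, \emph{Rotating fluids in a cylinder}, Discrete Contin. Dyn. Syst. 11 (2004).
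\bibitem{BJ} D. Bresch, P.-E. Jabin, \emph{Global existence of weak solutions for compressible Navier-Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. 188 (2018).
\bibitem{CDGG1} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, \emph{Anisotropy and dispersion in rotating fluids}, Stud. Math. Appl. 31, North-Holland, 2002.
\bibitem{CDGG2} J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, \emph{Ekman boundary layers in rotating fluids}, ESAIM Control Optim. Calc. Var. 8 (2002).
\bibitem{Dat} R. Datko, \emph{Extending a theorem of A. M. Liapunov to Hilbert space}, J. Math. Anal. Appl. 32 (1970).
\bibitem{FGN} E. Feireisl, I. Gallagher, A. Novotn\'y, \emph{A singular limit for compressible rotating fluids}, SIAM J. Math. Anal. 44 (2012).
\bibitem{FLN} E. Feireisl, Y. Lu, A. Novotn\'y, \emph{Rotating compressible fluids under strong stratification}, Nonlinear Anal. Real World Appl. 19 (2014).
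\bibitem{FW1} M. Fujii, K. Watanabe, \emph{Compressible Navier-Stokes-Coriolis system in critical Besov spaces}, arXiv:2411.02191.
\bibitem{FW2} M. Fujii, K. Watanabe, \emph{Global strong solutions to the compressible Navier-Stokes-Coriolis system for large data}, arXiv:2411.02701.
\bibitem{GPWY} J. Gao, L. Peng, J. Wu, Z.-A. Yao, \emph{Global uniform regularity and vanishing vertical viscosity limit for the compressible Navier-Stokes equations in the half-space}, arXiv:2605.23233.
\bibitem{GM} E. Grenier, N. Masmoudi, \emph{Ekman layers of rotating fluids, the case of well prepared initial data}, Comm. Partial Differential Equations 22 (1997).
\bibitem{KSS} M. Keel, H. Smith, C. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. 87 (2002).
\bibitem{KNT} O. Kreml, \v S. Ne\v casov\'a, T. Tang, \emph{On dissipative turbulent solutions to the compressible anisotropic Navier-Stokes equations in unbounded domains}, arXiv:2510.20476.
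\bibitem{LLLY} C. Li, M. Li, Y. Li, M. Yang, \emph{Low Mach number limit for large-data solutions of the rotating compressible Navier-Stokes equations}, arXiv:2612.09324.
\bibitem{Mas} N. Masmoudi, \emph{Ekman layers of rotating fluids: the case of general initial data}, Comm. Pure Appl. Math. 53 (2000).
\bibitem{MR} N. Masmoudi, F. Rousset, \emph{Stability of oscillating boundary layers in rotating fluids}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\bibitem{MSWZ} N. Masmoudi, C. Sun, C. Wang, Z. Zhang, \emph{Incompressible and vanishing vertical viscosity limit for the compressible Navier-Stokes system with Dirichlet boundary conditions}, arXiv:2501.05063.
\bibitem{MN} A. Matsumura, T. Nishida, \emph{Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids}, Comm. Math. Phys. 89 (1983).
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
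\bibitem{Val} A. Valli, \emph{Periodic and stationary solutions for compressible Navier-Stokes equations via a stability method}, Ann. Scuola Norm. Sup. Pisa 10 (1983).
\end{thebibliography}

\end{document}
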